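\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On undecidability of the inverse P\'olya--Schur problem}
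\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear differential operator $T$ with polynomial coefficients leaves a closed set $S\subset\bC$ invariant if it preserves the property of having all roots in $S$. The inverse P\'olya--Schur problem asks for a description of these sets, and in particular of the minimal one. We prove that this problem has no algorithmic solution. For a certain fixed order, no algorithm decides whether an exactly solvable operator with Gaussian integer coefficients has a nontrivial invariant set. It is even impossible to distinguish the operators whose minimal set lies in the unit disk from those whose minimal set is the whole plane.

The same construction gives an operator which has a compact invariant set but no nontrivial semialgebraic one. In the positive direction, we settle the existence question for generic exactly solvable operators of every order by an explicit criterion.
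\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a linear differential operator
\begin{equation}\label{eq:T}
T=\sum_{j=0}^kQ_j(z)\frac{d^j}{dz^j}
\end{equation}
of order $k\ge1$ with polynomial coefficients. A closed set $S\subset\bC$ is called \emph{$T_{\ge n}$-invariant} if, whenever a polynomial $f$ of degree at least $n$ has all its roots in $S$, either $T(f)=0$ or $T(f)$ has all its roots in $S$. For $n=0$ one says that $S$ is \emph{$T$-invariant}, or that $T$ \emph{preserves} $S$. The last definition makes sense for any linear operator on $\bC[z]$. We call a set \emph{nontrivial} if it differs from $\emptyset$ and $\bC$.

The theory that grew out of the work of P\'olya and Schur \cite{PS} is organized around the following question.

\begin{problem}\label{prob:direct}
For a fixed set $S$, find all linear operators preserving $S$.
\end{problem}

Borcea and Br\"and\'en \cite{BB} answered it for circular domains and their boundaries, and Br\"and\'en and Chasse \cite{BC} for strips. Alexandersson, Br\"and\'en and Shapiro \cite{ABS} proposed to fix the operator instead of the set.

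\begin{problem}[Inverse P\'olya--Schur problem]\label{prob:inverse}
For a fixed operator $T$, find all closed $T$-invariant sets, or at least a large class of them.
\end{problem}

For operators of the form \eqref{eq:T}, the following is known.
\begin{itemize}
\item Every $T_{\ge n}$-invariant set is convex. If $Q_k$ is not constant, there is a smallest nonempty one, the \emph{minimal set} $\M^T_{\ge n}$, see \cite{ABS}.
\item Suppose that $T$ is \emph{non-degenerate}, i.e. the maximum of $\deg Q_j-j$ is attained at $j=k$. Then large disks are $T_{\ge n}$-invariant once $n$ is large in terms of $T$, and $\M^T_{\ge n}$ shrinks to the convex hull of the roots of $Q_k$ as $n\to\infty$, see \cite{ABS}.
\item Invariance in a single degree is studied in \cite{AHS}, mainly for \emph{exactly solvable} operators, i.e. those with $\max_j(\deg Q_j-j)=0$. It leads to Julia sets and other fractals.
\item For $k=1$ there is a simplified model, in which $T$ is applied only to positive real powers of linear forms. In this model, triviality of the minimal set can be read off from the leading terms of the coefficients \cite{AHN1}, and its boundary points have been classified in \cite{AHN2}.
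\end{itemize}

As explained in \cite{AHN2}, the simplified model was introduced because the original problem lacks both effective criteria and an explicit description of the minimal set. The purpose of this paper is to show that in general no effective description exists. Even the weakest form of Problem~\ref{prob:inverse}, which asks whether $T$ has any nontrivial invariant set, is undecidable.

\subsection{Main results}

\begin{notation}
We write $D_r=\{|z|\le r\}$ and $(m)_j=m(m-1)\cdots(m-j+1)$. We denote by $\cE_k$ the set of operators \eqref{eq:T} such that $Q_j\in\bZ[i][z]$ and $\deg Q_j\le j$ for all $j$, and $Q_k$ is a nonzero constant multiple of $z^k$.
\end{notation}

Operators in $\cE_k$ are non-degenerate and exactly solvable, and each is specified by a list of integers of fixed length.

\begin{theorem}\label{thm:main}
Let $n\ge0$ and let $\cK$ be a recursively enumerable set of positive integers. There exist an integer $k$ and a computable sequence $T_1,T_2,\dots$ in $\cE_k$ such that:
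\begin{enumerate}
\item if $N\in\cK$, then $\bC$ is the only nonempty $(T_N)_{\ge n}$-invariant set;
\item if $N\notin\cK$, then $T_N$ preserves a closed set $S$ with $D_{1/4}\subset S\subset D_1$.
\end{enumerate}
\end{theorem}

Taking for $\cK$ the halting set, whose complement is not recursively enumerable, we obtain the following.

\begin{corollary}\label{cor:undecidable}
For every $n\ge0$ there is an order $k$ with the following properties.
\begin{enumerate}
\item The set of $T\in\cE_k$ having a nontrivial $T_{\ge n}$-invariant set is not recursively enumerable. In particular, it is undecidable.
\item No algorithm distinguishes the operators $T\in\cE_k$ with $\M^T_{\ge n}\subset D_1$ from those with $\M^T_{\ge n}=\bC$.
\end{enumerate}
\end{corollary}

By (2), no algorithm can produce even a rough picture of the minimal set from the coefficients. Statement (1) also bears on Problem~\ref{prob:direct}: there is no effective list of the differential operators which preserve some nontrivial closed set.

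The difficulty persists when an invariant disk is known in advance.

\begin{theorem}\label{thm:compact}
For $n$ and $\cK$ as above, there exist $k'$ and a computable sequence $T'_N\in\cE_{k'}$ of operators preserving $D_2$ such that $\M^{T'_N}_{\ge n}\subset D_1$ if and only if $N\notin\cK$.
\end{theorem}

The next statement does not involve computability. It shows that one cannot restrict Problem~\ref{prob:inverse} to sets with a tame boundary.

\begin{theorem}\label{thm:wild}
There exist an operator $T\in\cE_k$ and two compact arcs of parabolas such that $T$ preserves a compact set with nonempty interior, but every nontrivial $T$-invariant set meets one of the two arcs in infinitely many connected components. In particular, no nontrivial $T$-invariant set is semialgebraic.
\end{theorem}

Our last result shows that the existence question does have a simple answer outside a nowhere dense set of operators. Suppose that $\deg Q_j\le j$ for all $j$, let $\alpha_j\in\bC$ be the coefficient of $z^j$ in $Q_j$, and set
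\[
f_m(w)=\sum_{j=0}^k(m)_j\,\alpha_jw^j,\qquad f_\infty(w)=\sum_{j=0}^k\alpha_jw^j .
\]

\begin{definition}
Such an operator is \emph{generic} if all $\alpha_j$ are nonzero, $f_\infty$ has a non-real root, and none of $f_0,f_1,\dots$ vanishes at $w=1$ or on the line $\Re w=\frac12$.
\end{definition}

Since $f_m(w/m)\to f_\infty(w)$, the roots of $f_m$ are $O(1/m)$, locally uniformly in $T$. So only finitely many $m$ matter, both here and in the next theorem. The generic operators form an open dense set.

\begin{theorem}\label{thm:generic}
A generic operator $T$ has a nontrivial $T_{\ge n}$-invariant set with more than one point if and only if, for every $m\ge n$, all roots of $f_m$ satisfy $\Re w<\frac12$.
\end{theorem}

The sufficiency of this condition is contained in \cite[Section 3]{ABS}, where it appears as a criterion for the invariance of large disks. What we add is that, when it fails, sets of all other shapes are excluded as well.

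\begin{remark}
The order $k$ in Theorem~\ref{thm:main} is very large, and the theorem says nothing about operators of small order. Nor do we address the decidability of the invariance of one given semialgebraic set.
\end{remark}

Let us mention the closest results outside the P\'olya--Schur theory. Dube \cite{Du} found undecidable properties of planar affine iterated function systems. Braverman and Yampolsky \cite{BY} found non-computable Julia sets. Undecidability of the existence of polyhedral or semilinear invariants of programs is proved in \cite{Mo1,Mo2,FLO}. Placing the states of a machine on a parabola, so that convex hulls do not create new states, is an idea of Monniaux \cite{Mo1}. Simulating cellular automata by equations on sets with unions and intersections is standard in the theory of conjunctive grammars, see \cite{JO}.

In our setting the closure rules cannot be chosen freely. They are holomorphic in one variable, they carry no side conditions, and they must all come from one operator acting on polynomials of every degree. Most of the paper is devoted to these constraints.

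\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} collects three lemmas on convexity and polarization.
\item In Section~\ref{sec:operators}, we build an operator whose invariant sets are governed by a prescribed finite list of algebraic correspondences.
\item In Section~\ref{sec:circuit}, we encode the run of a Turing machine by finitely many sets of real numbers, linked by dilations and intersections.
\item In Section~\ref{sec:geometry}, we place these sets on the boundary of a convex set. Intersections are realized by geometric means. If the machine accepts, a repelling fixed point of a polynomial is forced into the interior of the set.
\item Theorems~\ref{thm:main}, \ref{thm:compact} and~\ref{thm:wild} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:generic} in Section~\ref{sec:generic}.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

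\subsection{Convexity}
The first lemma is part of \cite[Theorem 2.2]{ABS}. We recall its proof.

\begin{lemma}\label{lem:convex}
For $T$ as in \eqref{eq:T}, every $T_{\ge n}$-invariant set $S$ is convex.
\end{lemma}

\begin{proof}
Take $a,b\in S$ and $p=(z-a)(z-b)$. As $m\to\infty$, the polynomials $T(p^m)/(m^kp^{m-k})$ converge to $Q_k(z)(2z-a-b)^k$. By Hurwitz's theorem, $(a+b)/2\in S$. A closed set containing its midpoints is convex.
\end{proof}

\begin{definition}
A set is \emph{$R$-convex} if it is an intersection of closed disks of radii at most $R$.
\end{definition}

For points $u_1,\dots,u_m$ we write $u_*=\frac1m\sum u_i$ and $\sigma^2=\frac1m\sum|u_i-u_*|^2$.

\begin{lemma}\label{lem:variance}
If an $R$-convex set contains $u_1,\dots,u_m$, then it contains the closed disk of radius $\sigma^2/(2R)$ centered at $u_*$.
\end{lemma}

\begin{proof}
Suppose that the $u_i$ lie in a disk with center $o$ and radius $\rho\le R$. Then $|u_*-o|^2=\frac1m\sum|u_i-o|^2-\sigma^2\le\rho^2-\sigma^2$, so $\rho-|u_*-o|\ge\sigma^2/(2R)$.
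\end{proof}

\subsection{Polarization}
For a polynomial $p(u)$ of degree at most $m$, let $\Pol_mp$ be the unique symmetric multiaffine polynomial in $u_1,\dots,u_m$ which equals $p(u)$ when all $u_i=u$. If $T$ is linear and $g(z,u)=T[(z-u)^m]$, then by this uniqueness
\begin{equation}\label{eq:pol}
T\Big[\prod_{i=1}^{m-j}(z-u_i)\Big]=\frac{(-1)^j}{(m)_j}\Pol_{m-j}(\partial_u^jg),\qquad 0\le j\le m .
\end{equation}

\begin{lemma}\label{lem:pol}
If $u_1,\dots,u_m\in D_2$, then
\[
|\Pol_mp-p(u_*)|\le\sigma^2\sum_{l=2}^m\frac{4^l}{m-l+1}\,|p^{(l)}(u_*)| .
\]
\end{lemma}

\begin{proof}
Put $v_i=u_i-u_*$, so that $\sum v_i=0$ and $|v_i|\le4$. Taylor's formula gives $\Pol_mp=\sum_lp^{(l)}(u_*)E_l/l!$, where $E_l$ is the average of $v_{i_1}\cdots v_{i_l}$ over all tuples of distinct indices. We have $E_0=1$ and $E_1=0$. For $l\ge2$, averaging first over $i_l$ replaces $v_{i_l}$ by $-(v_{i_1}+\dots+v_{i_{l-1}})/(m-l+1)$. Hence $|E_l|\le(l-1)4^{l-2}\sigma^2/(m-l+1)$.
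\end{proof}

\section{Operators with prescribed correspondences}\label{sec:operators}

In this section $\partial$ stands for $\partial/\partial u$, and $m_0$ is a fixed positive even integer.

\begin{definition}\label{def:admissible}
A polynomial $G\in\bQ(i)[z,u]$ of total degree $d\ge1$ is \emph{admissible} if:
\begin{itemize}
\item the coefficient of $u^d$ is $1$, and $G(\cdot,u)\not\equiv0$ for every $u\in\bC$;
\item there is a constant $C$ such that, for $|z|\ge\frac14$, $|u|\le2$ and $1\le j\le d$,
\begin{equation}\label{eq:admissible}
|\partial^{j+1}G|\le C|\partial^jG|,\qquad|\partial^{j-1}G|\le C|z|\,|\partial^jG| .
\end{equation}
\end{itemize}
A set $S$ is \emph{$G$-closed} if $u\in S$ and $G(z,u)=0$ imply $z\in S$. It is \emph{product-closed} if
\begin{equation}\label{eq:product}
(2z)^{m_0}=u_1\cdots u_{m_0}
\end{equation}
with $u_1,\dots,u_{m_0}\in S$ implies $z\in S$.
\end{definition}

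Since $\partial^dG=d!$, the derivatives $\partial G,\dots,\partial^dG$ do not vanish in the region where \eqref{eq:admissible} holds. The simplest admissible polynomial is $u+\zeta-2z$ with $\zeta\in\bQ(i)$.

\begin{proposition}\label{prop:operator}
Given admissible polynomials $G_1,\dots,G_p$ and $R\ge2$, there exist $k$ and $T\in\cE_k$ such that:
\begin{enumerate}
\item every $T_{\ge m_0}$-invariant set is convex, product-closed and $G_i$-closed for all $i$;
\item every $R$-convex set $S$ with $D_{1/4}\subset S\subset D_2$ which is product-closed and $G_i$-closed for all $i$ is $T$-invariant.
\end{enumerate}
If one of the $G_i$ is $u+\zeta-2z$ with variable $\zeta\in\bQ(i)\cap D_1$ and the other data are fixed, then $k$ does not depend on $\zeta$, and $T$ is computable from $\zeta$.
\end{proposition}

\begin{proof}
We define the polynomials $A_l=T(z^l)\in\bQ(i)[z]$ successively, with $\deg A_l\le l$. Call a degree $l$ \emph{safe} if, for every $S$ as in (2) and every $f$ of degree $l$ with roots in $S$, the polynomial $T(f)$ is zero or has its roots in $S$. Only roots with $|z|\ge\frac14$ need to be examined.

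\smallskip
\emph{Step 1: the first block.} Put $A_0=-1$, $A_{m_0}=(2z)^{m_0}$, and $A_l=0$ for $0<l<m_0$. Polynomials of degree less than $m_0$ are sent to constants, and
\[
T\Big[\prod_{i=1}^{m_0}(z-u_i)\Big]=(2z)^{m_0}-u_1\cdots u_{m_0}.
\]
Thus all degrees up to $m_0$ are safe, and invariant sets are product-closed.

\smallskip
\emph{Step 2: one block for each $G=G_i$.} Suppose that $A_l$ is defined for $l\le m'$ and that these degrees are safe. Let $d=\deg G$, and let $m>m'+2d$ be an integer to be chosen. For $m'<l<m-d$, put successively $A_l=W_lz^l$ with $W_l$ a large integer. If $f$ is monic of degree $l$ with roots in $D_2$, then $T(f)=W_lz^l+O(|z|^{l-1})$ for $|z|\ge\frac14$, with a constant independent of $W_l$. So these degrees can be made safe.

The part of $T[(z-u)^m]$ defined so far is
\[
g_0(z,u)=\sum_{l<m-d}\binom ml A_l(z)(-u)^{m-l}.
\]
Divide it by $G$ as a polynomial in $u$, so that $g_0=Gq+r$ with $\deg_ur<d$. Since $G$ is monic in $u$ and has total degree $d$, the total degree of $q$ is at most $m-d$. For a large integer $W$, set
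\begin{equation}\label{eq:symbol}
g=G\cdot(Wz^{m-d}+q).
\end{equation}
This polynomial has total degree at most $m$, and $\deg_u(g-g_0)\le d$. Therefore there are unique $A_{m-d},\dots,A_m$ with $T[(z-u)^m]=g$, and they satisfy $\deg A_l\le l$. For large $W$, the coefficient of $z^{m-d}$ in the second factor of \eqref{eq:symbol} is a nonzero constant. So $g(\cdot,u)\not\equiv0$ for every $u$, and invariant sets are $G$-closed.

We now show that the degrees $m-d,\dots,m$ are safe. All estimates are for $|z|\ge\frac14$ and $|u|\le2$. Constants $C$ depend only on $G$. Constants $C'$ may also depend on $m$ and on the earlier choices, but not on $W$. Write
\[
F=\frac{g}{Wz^{m-d}}=G\cdot(1+\varepsilon),\qquad\varepsilon=\frac{q}{Wz^{m-d}} .
\]
The bound on the total degree of $q$ gives $|\partial^l\varepsilon|\le C'|z|^{-l}/W$ for all $l\ge0$. Let $1\le j\le d$. By \eqref{eq:admissible}, $|\partial^iG|$ is at most $C|\partial^jG|$ for $i\ge j$, and at most $C|z|^{j-i}|\partial^jG|$ for $i<j$. The Leibniz rule then gives
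\[
|\partial^l(G\varepsilon)|\le\frac{C'}{W}|\partial^jG|,\qquad j\le l\le m .
\]
Apply Lemma~\ref{lem:pol} separately to the derivatives of $G$ and of $G\varepsilon$. For the former, every denominator that occurs exceeds $m-d\ge m/2$. With $\delta=C/m+C'/W$ we obtain
\begin{align}
|\Pol_{m-j}(\partial^jF)-\partial^jG(z,u_*)|&\le\delta\,|\partial^jG(z,u_*)|,\qquad1\le j\le d,\label{eq:low}\\
|\Pol_mF-F(z,u_*)|&\le\delta\sigma^2|\partial G(z,u_*)| .\label{eq:top}
\end{align}
Choose first $m$, then the $W_l$, and then $W$, so that $\delta<1/(4dR)$ and $|\varepsilon|\le\frac12$.

By \eqref{eq:pol} and \eqref{eq:low}, if $m-d\le\deg f<m$ and the roots of $f$ lie in $D_2$, then $T(f)$ has no roots with $|z|\ge\frac14$. Next let $\deg f=m$, let the roots $u_i$ of $f$ lie in $S$, and suppose that $T(f)(z)=0$ with $|z|\ge\frac14$. Then \eqref{eq:top} gives $|G(z,u_*)|\le2\delta\sigma^2|\partial G(z,u_*)|$. A polynomial $p$ of degree $d$ has a root within distance $d\,|p(u_*)/p'(u_*)|$ of $u_*$, as the partial fraction expansion of $p'/p$ shows. So $G(z,u)=0$ for some $u$ with $|u-u_*|\le\sigma^2/(2R)$. By Lemma~\ref{lem:variance}, $u\in S$. Since $S$ is $G$-closed, $z\in S$.

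\smallskip
\emph{Step 3: all remaining degrees.} Let $k-1$ be the last degree reached in Step 2. Solving a triangular system, we find $Q_0,\dots,Q_{k-1}$ with $\deg Q_j\le j$ such that $\sum_{j<k}Q_j\,d^j/dz^j$ sends $z^l$ to $A_l$ for every $l<k$. Put $Q_k=Wz^k$ with a new large integer $W$. This does not change the action in degrees below $k$.

Let $S$ be as in (2), let $f$ have degree at least $k$ and roots in $S$, and let $z\notin S$. Choose a closed disk $B\supset S$ of radius at most $R$ with $z\notin B$. By the Gauss--Lucas theorem, the roots of $f,f',\dots,f^{(k)}$ lie in $B$. The image of $B$ under $w\mapsto1/(z-w)$ is convex. Hence for each $j<k$ there is $w\in B$ with
\[
\frac{f^{(j+1)}(z)}{f^{(j)}(z)}=\frac{\deg f-j}{z-w}.
\]
As $0\in B$ and $|z|\ge\frac14$, we have $|z-w|\le9R|z|$. Thus $|f^{(j)}(z)|\le(9R|z|)^{k-j}|f^{(k)}(z)|$. It follows that $\sum_{j<k}|Q_j(z)f^{(j)}(z)|$ is at most a constant times $|z^kf^{(k)}(z)|\ne0$, and the constant is independent of $S$, $f$ and $z$. For $W$ above this constant, all degrees are safe.

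Clearing denominators gives $T\in\cE_k$. Convexity in (1) is Lemma~\ref{lem:convex}. For the last assertion, all the bounds above are uniform in $\zeta\in D_1$, so the same integers $m$, $W_l$, $W$ serve for every $\zeta$. Before denominators are cleared, the coefficients of $T$ are then fixed polynomials in $\zeta$ over $\bQ(i)$.
\end{proof}

\section{Encoding a computation by sets of real numbers}\label{sec:circuit}

\subsection{Registers and wires}
Fix a Turing machine which starts at cell $0$ of a blank two-sided tape, runs forever, and enumerates $\cK$. Whenever it finds an element $N$, it writes a special symbol $\star$ in cell $N$ and steps off this cell. It may erase the symbol later, and it writes $\star$ on no other occasion.

Let $\omega(\nu,j)$ be the content of cell $j$ at time $\nu\ge0$, including the state of the machine if the head is there. This function takes values in a finite set $\Sigma$ containing $\star$ and the blank $\#$. It has the following properties:
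\begin{itemize}
\item $\omega(\nu+1,j)=\phi\big(\omega(\nu,j-1),\omega(\nu,j),\omega(\nu,j+1)\big)$ for some $\phi:\Sigma^3\to\Sigma$;
\item $\omega(\nu,j)=\#$ for $|j|>\nu$;
\item a positive integer $N$ belongs to $\cK$ if and only if $\omega(\nu,N)=\star$ for some $\nu$.
\end{itemize}

Let $\lambda\le2^{-21}$ be a negative power of $3$, to be chosen in Section~\ref{sub:SN}. A \emph{code} is a number
\[
\langle\nu,j\rangle=2^j\lambda^\nu,\qquad\nu\ge1,\quad|j|\le\nu .
\]
Distinct pairs have distinct codes.

Fix an input $N\ge1$. We introduce finitely many \emph{registers} $v$, each carrying a set $A(v)$ of codes. The \emph{outer} registers are $B_+$, $B_-$, $I$ and $X_{q,e}$, where $q\in\Sigma$ and $e\in\{-1,0,1\}$. Their sets are
\begin{gather*}
A(B_\pm)=\{\langle\nu,\pm\nu\rangle:\nu\ge1\},\qquad A(I)=\{\langle\nu,N\rangle:\nu\ge N\},\\
A(X_{q,e})=\{\langle\nu,j\rangle:\omega(\nu-1,j-e)=q\}.
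\end{gather*}
The other registers are called \emph{gates}. A gate has three outer \emph{parents}, and its set is the intersection of their sets. The gates are:
\begin{itemize}
\item $Z_{\mathbf q}$ for $\mathbf q=(q_1,q_0,q_{-1})\in\Sigma^3$, with parents $X_{q_1,1}$, $X_{q_0,0}$, $X_{q_{-1},-1}$;
\item $H$, with parents $I$, $I$, $X_{\star,0}$.
\end{itemize}
The last two properties of $\omega$ show that
\begin{equation}\label{eq:halt}
A(H)\ne\emptyset\iff N\in\cK .
\end{equation}

A \emph{wire} $v\xrightarrow{e}v'$ has \emph{ratio} $\mu=2^e\lambda$. For all $\mathbf q$ and $e$, and both choices of sign, we take the wires
\begin{gather*}
Z_{\mathbf q}\xrightarrow{e}X_{\phi(\mathbf q),e},\qquad I\xrightarrow{0}I,\qquad B_\pm\xrightarrow{\pm1}B_\pm,\\
B_\pm\xrightarrow{\pm1}X_{\#,0},\qquad B_\pm\xrightarrow{\pm1}X_{\#,\mp1},\qquad B_\pm\xrightarrow{0}X_{\#,\mp1}.
\end{gather*}
The \emph{seeds} of $B_\pm$ and $X_{q,e}$ are the elements of their sets with $\nu=1$. The only seed of $I$ is $\langle N,N\rangle$. Apart from this one seed, the finite list of registers, wires and seeds does not depend on $N$.

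\begin{lemma}\label{lem:generate}
For every wire from $v$ to $v'$ with ratio $\mu$, we have $\mu A(v)\subset A(v')$. Every element of every $A(v)$ is obtained from seeds by finitely many multiplications along wires and intersections at gates.
\end{lemma}

\begin{proof}
Each code $\langle\nu,j\rangle$ lies in exactly one $A(Z_{\mathbf q})$, and then $\omega(\nu,j)=\phi(\mathbf q)$. This gives the first assertion for wires leaving gates. For the other wires it is immediate, since $\omega(\nu,j)=\#$ for $|j|>\nu$.

The second assertion is clear for $B_\pm$ and $I$. For the remaining registers we use induction on $\nu$. Let $\langle\nu+1,j\rangle\in A(X_{q,e})$ with $\nu\ge1$. If $|j-e|\le\nu$, this element comes from $\langle\nu,j-e\rangle\in A(Z_{\mathbf q})$ for some $\mathbf q$ with $\phi(\mathbf q)=q$. Otherwise $q=\#$, and $\pm(e,j)$ is one of $(0,\nu+1)$, $(-1,\nu+1)$, $(-1,\nu)$. In these cases the element comes from $\langle\nu,\pm\nu\rangle\in A(B_\pm)$.
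\end{proof}

\subsection{Truncated distances}
Two sets of codes can come close to each other without meeting. To control this, for $s\in\bR$ we put
\[
d_v(s)=\min\Big(\dist(s,A(v)),\ \tfrac1{10}|s|^{11/10}\Big),
\]
where the distance to the empty set is infinite. For $|s|\le8$ we have $d_v(s)\le\min(1,|s|)$.

\begin{lemma}\label{lem:distance}
\begin{enumerate}
\item For a wire from $v$ to $v'$ with ratio $\mu$, we have $d_{v'}(\mu s)\le\mu\,d_v(s)$ for all real $s$.
\item For a gate $v$ with parents $v_1,v_2,v_3$, we have $d_v(s)\le\max_id_{v_i}(s)$ for $|s|\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from $\mu A(v)\subset A(v')$ and $\mu<1$.

For (2), we first show that any two codes $x=\langle\nu,j\rangle$ and $x'=\langle\nu',j'\rangle$ with $x'<x$ satisfy
\begin{equation}\label{eq:separation}
x-x'\ge(x')^{11/10}.
\end{equation}
This is clear if $x\ge2x'$. Otherwise $x/x'=2^a3^b\in(1,2)$, where $a$ and $b$ have opposite signs and $|a|\le\nu+\nu'$. The denominator of this fraction is at most $2^{|a|}$, so $x/x'-1\ge2^{-\nu-\nu'}$. On the other hand, $x'<x\le(2\lambda)^\nu\le2^{-20\nu}$, and likewise $x'\le2^{-20\nu'}$. Hence $2^{-\nu-\nu'}\ge(x')^{1/10}$, which proves \eqref{eq:separation}.

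Now let $|s|\le8$. If two codes $x'<x$ were both at distance less than $\frac1{10}|s|^{11/10}$ from $s$, we would have $x'\ge|s|/2$ and $x-x'<\frac15|s|^{11/10}$, contradicting \eqref{eq:separation}. So if all three $d_{v_i}(s)$ are less than $\frac1{10}|s|^{11/10}$, they are distances to one and the same code, which lies in $A(v)$. Otherwise (2) is trivial.
\end{proof}

\section{Convex geometry of the computation}\label{sec:geometry}

From now on $m_0$ is a positive multiple of $6$ with $m_0\ge n$. None of the constants chosen in this section depends on $N$.

\subsection{The model parabola}
For a rational number $c\in(\frac12,\frac47)$ and $s\in\bR$, put
\begin{gather*}
\gamma(t)=1+it-ct^2,\qquad h(w)=1-\Re w-c(\Im w)^2,\\
L_s(w)=h(w)+c(\Im w-s)^2 .
\end{gather*}
The convex region $\Pi=\{h\ge0\}$ is bounded by the parabola $\gamma(\bR)$. The function $L_s$ is real-affine and vanishes on the tangent line at $\gamma(s)$. For $t=x+iy$, direct computation gives
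\begin{align}
h(\gamma(t))&=y(1-cy)(1+4c^2x^2),\label{eq:h}\\
L_s(\gamma(t))&=c(x-s)^2+y(1-cy+4c^2sx).\label{eq:L}
\end{align}
In particular, $\gamma^{-1}(\Pi)$ is the strip $0\le y\le1/c$.

\subsection{Ports and geometric means}
For each outer register $v$, choose $\beta_v\in\bQ(i)$ with $|\beta_v|=1$ and $|\arg\beta_v|<\frac1{100}$, so that these numbers are multiplicatively independent. One can take suitable powers of the quotients $\varpi/\overline\varpi$, where $\varpi$ runs over Gaussian primes dividing distinct rational primes congruent to $1$ modulo $4$.

The \emph{port} of an outer register is $a_v=\beta_v^3$. The port of a gate with parents $v_1,v_2,v_3$ is
\[
a_v=-\tfrac12\beta_{v_1}\beta_{v_2}\beta_{v_3},\qquad\text{so that}\qquad(2a_v)^{m_0}=(a_{v_1}a_{v_2}a_{v_3})^{m_0/3}.
\]
We add one more outer register $O$, with port $a_O=1$. It takes no part in the wires and gates, and we set $d_O\equiv0$. All ports are distinct.

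A number $x\in A(v)$ will be stored as the point $a_v\gamma(x)$. If each parent of a gate stores $x$, then the rule \eqref{eq:product} makes the gate store $x$. Part (3) of the next lemma is a quantitative converse.

\begin{lemma}\label{lem:gate}
One can choose $c$, a constant $C_1\ge1$, and a finite intersection $\Delta'$ of closed disks containing $D_{1/2}$ and all ports in its interior, so that the following holds for $K=\Delta'\cap\bigcap_{v\ \mathrm{outer}}a_v\Pi$.
\begin{enumerate}
\item $h(a_{v'}/a_v)>0$ for any two distinct registers $v,v'$.
\item $K\subset D_1$.
\item Let $u_1,\dots,u_{m_0}\in K$ and $z$ satisfy \eqref{eq:product}. Let $v$ be a gate and $v'$ one of its parents. Then $z/a_v\in\Pi$, and there is an index $i$ such that
\[
L_s(u_i/a_{v'})\le C_1L_s(z/a_v)\qquad\text{for all }s\in\bR .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the convex hull of $D_{1/2}$ and the outer ports. It meets the unit circle only at the outer ports, and near each such port $a$ it satisfies $|u-a|\le C(1-|u|)$. For a gate $v$ and a compact set $E$, let $V_v(E)$ be the compact set of all $w=z/a_v$ such that \eqref{eq:product} holds for some $u_i\in E$.

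Suppose that $w=1$ and all $u_i\in\Delta$. Then all $|u_i|=1$, so the $u_i$ are outer ports. By multiplicative independence, they are the ports of the three parents of $v$, each listed $m_0/3$ times. Denote this list by $a^{(1)},\dots,a^{(m_0)}$. By compactness, for every small $\epsilon>0$ there is $\epsilon'>0$ with the following property. If $|w-1|\le\epsilon'$ and all $u_i$ are within $\epsilon'$ of $\Delta$, then after reordering
\begin{equation}\label{eq:mean}
u_i=a^{(i)}w_i,\qquad|w_i-1|\le\epsilon,\qquad\log w=\frac1{m_0}\sum_i\log w_i .
\end{equation}

\emph{Choice of $c$.} Consider the finitely many compact sets $\Delta/a_v$ ($v$ outer) and $V_v(\Delta)$ ($v$ a gate). They lie in $D_1$ and satisfy $|w-1|\le C(1-|w|)$ near $1$. For $V_v(\Delta)$ this follows from \eqref{eq:mean}, because an inequality $|\log w|\le-C\Re\log w$ is preserved by averaging logarithms. Hence on these sets $h>0$ in a punctured neighborhood of $1$ that does not depend on $c\le1$. For $c=\frac12$ we have $h\ge\frac12(1-\Re w)^2$ on $D_1$. So for a rational $c>\frac12$ close enough to $\frac12$, we have $h>0$ on all these sets, except at $w=1$. We fix such a $c$.

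This proves (1) when $v$ is outer. It also proves (1) when both registers are gates, since then $a_{v'}/a_v\in V_v(\Delta)$. In the remaining case $|a_{v'}/a_v+2|<\frac18$, and (1) is clear.

\emph{Choice of $\Delta'$.} Write $\log w=-X+iY$. Near $w=1$, the region $\Pi$ is given by $X\ge\varphi(Y)$, where $\varphi$ is analytic and $\varphi(Y)=(c-\frac12)Y^2+O(Y^4)$. Choose $\epsilon$ so small that, for $|w-1|\le2\epsilon$, we have $\varphi\ge0$ and $\varphi''\ge c-\frac12$, and $h$ is comparable to $X-\varphi(Y)$. Take the corresponding $\epsilon'\le\epsilon$.

A compact convex set has arbitrarily small neighborhoods which are finite intersections of disks. Let $\Delta'$ be such a neighborhood of $\Delta$, so small that:
\begin{itemize}
\item it lies within $\epsilon'$ of $\Delta$;
\item each of its points outside $D_1$ lies within $\epsilon$ of an outer port;
\item $h$ has a positive lower bound on each $V_v(\Delta')\cap\{|w-1|\ge\epsilon'\}$.
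\end{itemize}
The second condition and $\varphi\ge0$ give (2).

\emph{Proof of (3).} Put $w=z/a_v$. It suffices to find $i$ such that $w'=u_i/a_{v'}\in\Pi$ satisfies
\begin{equation}\label{eq:near}
h(w')+|w'-w|^2\le Ch(w).
\end{equation}
Indeed, this implies $h(w)\ge0$, and $L_s(w')\le h(w')+2c|w'-w|^2+2c(\Im w-s)^2$.

If $|w-1|\ge\epsilon'$, then $h(w)$ is bounded below and any $i$ will do. Otherwise \eqref{eq:mean} applies. With $\log w_i=-X_i+iY_i$, the strong convexity of $\varphi$ gives
\[
X-\varphi(Y)\ge\frac1{m_0}\sum_i\Big(X_i-\varphi(Y_i)+\tfrac12\big(c-\tfrac12\big)(Y_i-Y)^2\Big).
\]
Each $X_i-\varphi(Y_i)$ is nonnegative because $u_i\in K$. Hence $h(w_i)$ and $(Y_i-Y)^2$ are at most $Ch(w)$ for every $i$. Moreover, $|X_i-X|\le|\varphi(Y_i)-\varphi(Y)|+Ch(w)$. This gives \eqref{eq:near} for any $i$ with $a^{(i)}=a_{v'}$.
\end{proof}

\subsection{The convex set attached to an input}\label{sub:SN}
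Since $w=\gamma(\Im w)-h(w)$, we have $|w-\gamma(s)|^2\le CL_s(w)$ for $w\in\Pi\cap D_2$ and $|s|\le8$. So we can fix $\theta>0$ such that the function $\widetilde L_s(w)=L_s(w)-\theta|w-\gamma(s)|^2$ satisfies
\begin{equation}\label{eq:Ltilde}
\tfrac12L_s\le\widetilde L_s\le L_s\qquad\text{on }\Pi\cap D_2,\text{ for }|s|\le8 .
\end{equation}
By Lemma~\ref{lem:gate}(1), we can fix $r_0\in(0,\frac18)$ such that each set
\[
U_v=\{z\in a_v\Pi:|z-a_v|\le r_0\}
\]
lies in $\Delta'$, and $h(z/a_{v'})\ge r_0$ on $U_v$ for all $v'\ne v$. Then $U_v\subset K\subset D_1$. We now fix $\lambda$ so small that
\begin{equation}\label{eq:lambda}
2\lambda\le(200C_1)^{-2},\qquad\text{and}\qquad|\gamma(t)-1|\le r_0\quad\text{for }|t|\le10\lambda .
\end{equation}
Put $\eta=r_0/2$. Let $\eta_v=\eta$ for outer registers and $\eta_v=\eta/(2C_1)$ for gates.

\begin{definition}
The set $S_N$ consists of all $z\in D_1\cap\Delta'$ such that, for every register $v$,
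\begin{equation}\label{eq:SN}
\widetilde L_s(z/a_v)\ge\eta_v\,d_v(s)^{5/2}\qquad\text{for all }|s|\le8 .
\end{equation}
\end{definition}

Taking $s=\Im(z/a_v)$ shows that $S_N\subset a_v\Pi$ for every $v$. In particular, $S_N\subset K$. By \eqref{eq:Ltilde}, condition \eqref{eq:SN} holds automatically at every $z\in D_1$ with $h(z/a_v)\ge r_0$. Since $h>\frac14$ on $D_{1/2}$, we obtain:
\begin{itemize}
\item $D_{1/4}\subset S_N$;
\item a point of $U_v$ lies in $S_N$ as soon as it satisfies \eqref{eq:SN} for this one register $v$; in particular, $U_O\subset S_N$;
\item a point of $D_{1/2}$ lies in $S_N$ as soon as it satisfies \eqref{eq:SN} for all gates.
\end{itemize}
Each inequality in \eqref{eq:SN} defines a disk of radius at most $|\nabla L_s|/(2\theta)$. Thus $S_N$ is $R$-convex for some $R\ge2$ independent of $N$.

Consider the following rules for a set $S$, in which $t$ ranges over $\bC$.
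\begin{enumerate}
\item[(R1)] $S$ contains $\gamma(\lambda)$, $\gamma(-\lambda)$, and $a_v\gamma(x)$ for every seed $x$ of every register $v$.
\item[(R2)] For every wire from $v$ to $v'$ with ratio $\mu$: if $a_v\gamma(t)\in S$, then $a_{v'}\gamma(\mu t)\in S$.
\item[(R3)] $S$ is product-closed.
\item[(R4)] If $\gamma(t)\in S$, then $\gamma(\lambda t)\in S$.
\end{enumerate}

\begin{proposition}\label{prop:SN}
For every $N$, the set $S_N$ obeys (R1)--(R4).
\end{proposition}

\begin{proof}
(R1). The points $\gamma(\pm\lambda)$ lie in $U_O$. For $x\in A(v)$ we have $a_v\gamma(x)\in U_v$, and $\widetilde L_s(\gamma(x))\ge\frac14(x-s)^2\ge\frac14d_v(s)^{5/2}$.

(R2). Let $a_v\gamma(t)\in S_N$ and $t=x+iy$. Then $\gamma(t)\in\Pi\cap D_2$, so $0\le y\le1/c$ and $|t|\le4$. Therefore $a_{v'}\gamma(\mu t)\in U_{v'}$, and it remains to check \eqref{eq:SN} for $v'$.

Let $|s'|\le8$, and put $s=s'/\mu$ and $\Lambda=c(x-s)^2+y$. When \eqref{eq:L} is applied to $L_{s'}(\gamma(\mu t))$, the last bracket is at least $1-50\mu\ge\mu$. Together with \eqref{eq:Ltilde}, this gives
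\[
\widetilde L_{s'}(\gamma(\mu t))\ge\tfrac12\mu^2\Lambda .
\]
If $|s|>8$, then $\Lambda\ge s^2/8$, and so $\frac12\mu^2\Lambda\ge(s')^2/16\ge\eta\,d_{v'}(s')^{5/2}$. If $|s|\le8$, then \eqref{eq:L} and \eqref{eq:SN} give $50\Lambda\ge L_s(\gamma(t))\ge\eta_vd_v(s)^{5/2}$. By Lemma~\ref{lem:distance}(1) and \eqref{eq:lambda},
\[
\tfrac12\mu^2\Lambda\ge\frac{\mu^{-1/2}}{200C_1}\,\eta\,d_{v'}(s')^{5/2}\ge\eta\,d_{v'}(s')^{5/2}.
\]

(R3). Let \eqref{eq:product} hold with $u_i\in S_N$. Then $z\in D_{1/2}$. Let $v$ be a gate with parents $v_1,v_2,v_3$. Lemma~\ref{lem:gate}(3), \eqref{eq:Ltilde} and Lemma~\ref{lem:distance}(2) give
\[
\widetilde L_s(z/a_v)\ge\frac{\eta}{2C_1}\max_id_{v_i}(s)^{5/2}\ge\eta_v\,d_v(s)^{5/2}.
\]

(R4). As in (R2), the point $\gamma(\lambda t)$ lies in $U_O\subset S_N$.
\end{proof}

\subsection{Detecting acceptance}
We test the register $H$ against a second parabola, which osculates $\gamma(\bR)$ at $1$ and crosses it there. For a rational $\tau\in(0,1)$, put $\tilde c=c(1+i\tau)$ and
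\[
\tilde\gamma(t)=1+it-\tilde ct^2,\qquad\tilde h(w)=1-\Re w-c\big(\Im w+\tau(1-\Re w)\big)^2 .
\]
The convex region $\{\tilde h\ge0\}$ is bounded by $\tilde\gamma(\bR)$. We have $\tilde\gamma(t)=\tilde\gamma(i/\tilde c-t)$, and the preimage of this region is the strip $0\le\Im t\le\Im(i/\tilde c)$. A point with $\tilde h<0$ has one preimage below the strip and one above it.

Next, fix a rational $r>0$ so small that the disk $\{|z-1+r|\le r\}$ lies in $U_O$, and an integer $d>4/r$. The polynomial
\[
P(u)=1-r+r\Big(\frac{u+3}4\Big)^d
\]
maps $D_1$ into $U_O$. It has a repelling fixed point at $1$, since $P'(1)=rd/4>1$. Our last two rules are the following.
\begin{enumerate}
\item[(R5)] If $a_H\tilde\gamma(t)\in S$, then $\gamma(\lambda t)\in S$.
\item[(R6)] $P(S)\subset S$.
\end{enumerate}

\begin{proposition}\label{prop:reject}
One can choose $\tau$ so that $S_N$ obeys (R5) and (R6) for every $N\notin\cK$.
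\end{proposition}

\begin{proof}
Rule (R6) follows from $S_N\subset D_1$ and $U_O\subset S_N$.

For (R5), let $a_Hw\in S_N$ and $Y=\Im w$, so that $|w|\le2$. By \eqref{eq:halt}, $A(H)$ is empty. Taking $s=Y$ in \eqref{eq:SN} gives
\[
h(w)\ge\eta_H10^{-5/2}|Y|^{11/4}\ge\eta'|Y|^3
\]
with a constant $\eta'>0$. Since $1-\Re w=h(w)+cY^2$, we have $|h(w)-\tilde h(w)|\le C\tau(h(w)+|Y|^3)$. Thus $\tilde h(w)\ge0$ if $\tau$ is small enough. Every $t$ with $\tilde\gamma(t)=w$ then satisfies $\Im t\ge0$ and $|t|\le4$, so $\gamma(\lambda t)\in U_O\subset S_N$.
\end{proof}

We fix this value of $\tau$.

\begin{proposition}\label{prop:accept}
Let $S$ be a closed convex set obeying (R1)--(R5).
\begin{enumerate}
\item $S$ contains $a_v\gamma(x)$ for every register $v\ne O$ and every $x\in A(v)$.
\item If $a_H\gamma(x)\in S$ for some $x>0$, then $1$ is an interior point of $S$. If $S$ also obeys (R6), then $S=\bC$.
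\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $S$ contains $a_{v_i}\gamma(x)$ for the three parents $v_i$ of a gate $v$. Using each of these points $m_0/3$ times in \eqref{eq:product}, we get $a_v\gamma(x)\in S$. Statement (1) now follows from (R1), (R2) and Lemma~\ref{lem:generate}.

For $x>0$ we have $\tilde h(\gamma(x))=cx^2-c(x+\tau cx^2)^2<0$. Hence $\gamma(x)=\tilde\gamma(t_-)=\tilde\gamma(t_+)$ with $\Im t_-<0<\Im t_+$. By (R1), (R4) and (R5), the set $S$ contains
\[
\gamma(\lambda^jt)=1+i\lambda^jt+O(\lambda^{2j})
\]
for all $j\ge1$ and $t\in\{1,-1,t_-,t_+\}$. So $1\in S$. These four values of $t$ do not lie in any closed half-plane bounded by a line through $0$. Thus $S$ has no supporting line at $1$, and it contains a neighborhood $U$ of $1$.

The iterates of $P$ do not form a normal family on $U$, because $1$ is a repelling fixed point. By Montel's theorem, the union of the iterated images of $U$ is dense in $\bC$. Under (R6) this union lies in $S$, so $S=\bC$.
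\end{proof}

\section{Undecidability and its consequences}\label{sec:proofs}

It remains to express the rules by admissible polynomials.

\begin{lemma}\label{lem:admissible}
Each instance of (R2), (R4), (R5) and (R6) says that $S$ is $G$-closed for some admissible $G$.
\end{lemma}

\begin{proof}
For (R6), take $G=4^d(P(u)-z)/r$. For $|u|\le2$ and $1\le j\le d$, the quantity $|\partial_u^jG|$ lies between two positive constants. Also $|G|\le C|z|$ for $|z|\ge\frac14$. So $G$ is admissible.

Each of the other rules has the form ``if $a\hat\gamma(t)\in S$, then $a'\gamma(\mu t)\in S$''. Here $a,a'$ are ports, $0<\mu\le2^{-20}$, and $\hat\gamma(t)=1+it-\hat ct^2$ with $\hat c\in\{c,\tilde c\}$. The two solutions $t_1,t_2$ of $a'\gamma(\mu t)=z$ satisfy
\[
t_1+t_2=\frac{i}{c\mu},\qquad t_1t_2=\frac{z/a'-1}{c\mu^2}.
\]
The rule says precisely that $S$ is $G$-closed for $G=(u-a\hat\gamma(t_1))(u-a\hat\gamma(t_2))$. This is a polynomial in $\bQ(i)[z,u]$ of total degree $2$, whose coefficient of $z^2$ is a nonzero constant. For $|u|\le2$ one computes
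\[
\partial_uG=-\frac{2a\hat c}{c\mu^2}\Big(\frac z{a'}-1+\frac1{2c}+\kappa(u)\Big),\qquad|\kappa(u)|\le6\mu .
\]
We have $0<1-\frac1{2c}<\frac18$ and $|a'|\le1$. So $|\partial_uG|$ is comparable to $|z|$ for $|z|\ge\frac14$. Together with $\partial_u^2G=2$ and $|G|\le C|z|^2$, this gives \eqref{eq:admissible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the polynomials of Lemma~\ref{lem:admissible}, and add $u+\zeta-2z$ for each point $\zeta$ listed in (R1). The latter polynomial sends $u$ to the midpoint of $u$ and $\zeta$. A nonempty closed convex set is closed under this map if and only if it contains $\zeta$.

Let $T_N$ be the operator given by Proposition~\ref{prop:operator} for this list and for the number $R$ of Section~\ref{sub:SN}. The list depends on $N$ only through the point $\zeta=a_I\gamma((2\lambda)^N)\in\bQ(i)\cap D_1$. Hence the order of $T_N$ does not depend on $N$, and the sequence is computable.

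If $N\notin\cK$, then $S_N$ obeys all six rules by Propositions~\ref{prop:SN} and~\ref{prop:reject}. It is $R$-convex and lies between $D_{1/4}$ and $D_1$. So it is $T_N$-invariant by Proposition~\ref{prop:operator}(2).

Now let $N\in\cK$, and let $S$ be a nonempty $(T_N)_{\ge n}$-invariant set. Since $n\le m_0$, Proposition~\ref{prop:operator}(1) shows that $S$ is convex and obeys all six rules. By \eqref{eq:halt} and Proposition~\ref{prop:accept}, $S=\bC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Define $T'_N$ in the same way, omitting (R6). The disk $D_2$ clearly obeys (R1) and (R3). It obeys (R2), (R4) and (R5) by \eqref{eq:lambda}, since their hypotheses force $|t|\le5$. Hence $D_2$ is $T'_N$-invariant.

If $N\notin\cK$, the minimal set lies in $S_N\subset D_1$. If $N\in\cK$, it contains a neighborhood of $1$ by Proposition~\ref{prop:accept}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
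Let $n=0$, let $\cK$ be infinite, and take $T=T_N$ for some $N\notin\cK$. Then $T$ preserves $S_N$. The two arcs are $a_v\gamma([0,1])$ for $v=I$ and $v=X_{\star,0}$.

Let $S$ be a nonempty $T$-invariant set. By Proposition~\ref{prop:accept}(1), for both registers the set $\{x\in[0,1]:a_v\gamma(x)\in S\}$ contains the infinite set $A(v)$, which accumulates at $0$. Suppose that both sets have finitely many connected components. Then both contain an interval $[0,\epsilon]$ with $\epsilon>0$. As $S$ is product-closed, $a_H\gamma(\epsilon)\in S$. Proposition~\ref{prop:accept}(2) then gives $S=\bC$.
\end{proof}

\section{Generic exactly solvable operators}\label{sec:generic}

We treat unbounded and bounded invariant sets separately.

\begin{lemma}\label{lem:unbounded}
If $T$ is generic, then the only unbounded $T_{\ge n}$-invariant set is $\bC$.
\end{lemma}

\begin{proof}
Such a set $S$ is closed and convex, so its recession cone $\mathcal C$ is nonzero. Take $p\in S$, a nonzero $e\in\mathcal C$, and $t>0$. The polynomials $(1-z/(p+mte))^m$ have their roots in $S$ and converge to $\exp(-z/(te))$ as $m\to\infty$. By Hurwitz's theorem, $S$ contains the roots of $\sum_jQ_j(z)(-te)^{-j}$.

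After the substitution $z=-tew$, this polynomial converges to $f_\infty(w)$ as $t\to\infty$. Hence $-we\in\mathcal C$ for every root $w$ of $f_\infty$. Thus the convex cone $\mathcal C$ is invariant under multiplication by a non-real number, which forces $\mathcal C=\bC$.
\end{proof}

\begin{lemma}\label{lem:green}
If a generic operator $T$ has a compact $T_{\ge n}$-invariant set $S$ with more than one point, then for $m\ge n$ all roots of $f_m$ satisfy $\Re w<\frac12$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Since $S$ is convex and not a point, the Green function $g$ of $\bC\setminus S$ with pole at infinity, extended by zero, is continuous and subharmonic on $\bC$. It satisfies $g(z)=\log|z|+\mathrm{const}+o(1)$ at infinity.

The polynomial $T[(z-u)^m]$ has total degree $m$, and its top homogeneous part is $(z-u)^mf_m(z/(z-u))$. Its coefficient of $z^m$ is the nonzero constant $f_m(1)$. Let $z_1(u),\dots,z_m(u)$ be its roots, and put $\Phi(u)=\max_ig(z_i(u))$. This function is continuous. It is subharmonic away from finitely many branch points, and hence everywhere. By invariance, it vanishes on $S$.

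As $u\to\infty$, the ratios $z_i(u)/u$ tend to the roots of $(z-1)^mf_m(z/(z-1))$. These include $w/(w-1)$ for every root $w$ of $f_m$. Therefore $\Phi-g$ is subharmonic and bounded above on $\bC\setminus S$, and it vanishes on $\partial S$. The maximum principle gives $\Phi\le g$. Letting $u\to\infty$, we get $|w|\le|w-1|$, that is, $\Re w\le\frac12$. Equality is excluded by genericity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Necessity follows from Lemmas~\ref{lem:unbounded} and~\ref{lem:green}.

For sufficiency, let $f=\prod_{i=1}^m(z-u_i)$ with $m\ge n$ and $u_i\in D_\rho$, and let $|z|>\rho$. The numbers $w_i=z/(z-u_i)$ lie in the half-plane $\Re w>\frac12$, and $T(f)(z)/f(z)$ is a symmetric multiaffine polynomial in them. By the Grace--Walsh--Szeg\H{o} theorem \cite{RS}, every value that such a polynomial takes at points of a half-plane is also taken when all its variables equal one point of that half-plane. Thus
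\[
\frac{T(f)(z)}{f(z)}=\sum_{j=0}^k(m)_j\frac{Q_j(z)}{z^j}\,w^j\qquad\text{for some $w$ with }\Re w>\tfrac12 .
\]
For large $\rho$, the numbers $Q_j(z)/z^j$ are uniformly close to $\alpha_j$. The hypothesis on the roots of all $f_m$ with $m\ge n$ is an open condition on $(\alpha_0,\dots,\alpha_k)$, because the $\alpha_j$ are nonzero and the roots are $O(1/m)$. So the right-hand side does not vanish, and $D_\rho$ is $T_{\ge n}$-invariant.
\end{proof}

\end{document}
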